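\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\msp}{\mathfrak{sp}}
\newcommand{\mso}{\mathfrak{so}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fG}{\mathfrak G}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bK}{\mathbb K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\T}{\otimes}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\gr}{\operatorname{gr}}
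\newcommand{\CT}{\operatorname{CT}}

\begin{document}
\title[PBW filtration on Weyl modules for $\osp(k,2n)$]
{PBW filtration on Weyl modules for $\osp(k,2n)$ and nonsymmetric Macdonald polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feigin and Makedonskyi identified the PBW twisted characters of the Weyl modules for $\osp(1,2)$ with nonsymmetric Macdonald polynomials at $t=\infty$. We prove this for $\osp(1,2n)$ in every rank and for every highest weight, twisted or not, and also for the twisted currents of $\osp(2,2n)$. The polynomials are of types $A_{2n}^{(2)\dagger}$, $A_{2n}^{(2)}$ and $D_{n+1}^{(2)}$. The proof gives a closed formula for the full PBW graded character, valid for every $\osp(k,2n)$ and every highest weight trivial on $\mso_k$.
\end{abstract}
\maketitle

\section*{Introduction}
The characters of the local Weyl modules of a current Lie algebra are nonsymmetric Macdonald polynomials $E_\mu(x,q,t)$ at $t=0$ (see \cite{S,I,CI}). Cherednik and Orr \cite[Conjecture 2.7]{CO} predicted that the opposite limit $t=\infty$ is read off from the PBW filtration. Special cases were established in \cite{CF,FM2,FM3}. The last of these papers also realizes the limit $t=\infty$ by a different family of modules, the generalized Weyl modules.

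Weyl modules make sense for Lie superalgebras too \cite{CLS}. For $\osp(1,2)$, Feigin and Makedonskyi \cite{FM1} proved both the $t=0$ statement and the PBW statement, by matching explicit bases with explicit formulas for the polynomials. In higher rank, Kus \cite{Ku} studied fusion products for $\osp(1,2n)$. Fourier and Kus \cite{FK} described the PBW filtration on irreducible $\osp(1,2n)$-modules, which are the degree zero parts of the Weyl modules. The aim of this paper is to prove the PBW theorem of \cite{FM1} in all ranks.

Let $\fg=\osp(k,2n)$, with even part $\msp_{2n}\oplus\mso_k$. We consider the current algebra $\fg[z]$ and its twist $\fg[z]^\sigma$ by a reflection $\sigma\in O(k)$, in which the $(-1)$-eigenspace of $\sigma$ carries half-integer powers of $z$. A partition $\la=(\la_1\ge\dots\ge\la_n\ge0)$ defines a Weyl module $W(\la)$. Its PBW graded module $\gr W(\la)$ is a quotient of a free supercommutative algebra on generators $X\T z^r$. The \emph{PBW twisted character} is the character of this quotient in which $X\T z^r$ is counted with $q^{r+1}$ if $r\in\bZ$, and with $q^r$ otherwise.

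\begin{thm}\label{main}
Match current superalgebras with affine root systems as follows:
\[
\osp(1,2n)[z]\leftrightarrow A_{2n}^{(2)\dagger},\qquad
\osp(1,2n)[z]^\sigma\leftrightarrow A_{2n}^{(2)},\qquad
\osp(2,2n)[z]^\sigma\leftrightarrow D_{n+1}^{(2)}.
\]
For all $n\ge1$ and all $\la$, the character of $W(\la)$ is $E_{-\la}(x,q,0)$, and its PBW twisted character is $E_{-\la}(x^{-1},q^{-1},\infty)$.
\end{thm}

For $n=1$ the first two cases are due to \cite{FM1}. That paper writes $q^2$ for our $q$ and uses lowest weight vectors, which accounts for our $x^{-1}$.

Theorem \ref{main} is deduced from a formula that keeps all the gradings separate. Let $x$, $q$ and $p=\tau^2$ record the weight, the integer part of the power of $z$ in each generator, and the PBW degree. The odd part of $\fg$ consists of $k$ copies of $\bC^{2n}$, and we let $u_l$ count the generators from the $l$-th copy. Put
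\[
\Omega(T)=\frac{\prod_{i=1}^n(1+Tx_i)(1+T/x_i)}{\prod_{l=1}^k(1-u_lT)} .
\]

\begin{thm}\label{formula}
Let $k\ge 0$ and $n\ge1$ be arbitrary, and let $m=\la_1$. The module $\gr W(\la)$ is the same for $\fg[z]$ and for $\fg[z]^\sigma$, and it carries all the gradings above. Its character $\Phi_\la(x,q,p;u_1,\dots,u_k)$ is the constant term in $y_1,\dots,y_m$ of
\begin{equation}\label{Phi}
\prod_{j<l}\frac{(1-y_jy_l)(1-y_j/y_l)}{(1-qy_jy_l)(1-qy_j/y_l)}
\prod_{j=1}^m\Bigl((1-y_j^2)\,\Omega(\tau y_j)\prod_{i:\,\la_i>m-j}\frac{x_i+\tau/y_j}{1+\tau x_iy_j}\Bigr),
\end{equation}
where all denominators are expanded as geometric series.
\end{thm}

Three comments are in order.

First, Theorem \ref{main} is a specialization of a two-parameter statement about Koornwinder polynomials, Theorem \ref{Koorn}, which also applies to the untwisted algebra $\osp(2,2n)[z]$. For $k\ge3$ we only identify the two characters with specializations of stable limits of type $C$ polynomials (Corollary \ref{stable}). The three algebras of Theorem \ref{main} have no dominant weights other than partitions. For the remaining algebras we do not treat highest weights that are nontrivial on $\mso_k$.

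Second, Theorem \ref{formula} comes from a realization of $W(\la)$ inside a Fock module for the Howe pair $(\fg,Sp_{2m})$ \cite{Ho}, together with a vanishing theorem proved by the methods of Hesselink and Broer \cite{He,B}. At the level of ordinary characters of Lie algebras, a duality of this kind was obtained in \cite{GILL}. It does not involve the PBW filtration.

Third, the comparison with Macdonald polynomials starts from the case $k=0$ in large rank, and then trades the extra variables for a Koornwinder parameter. This step is modelled on the plethystic symmetries of symmetric Koornwinder polynomials found by Rains \cite{R}.

Section \ref{Weyl} deals with the Weyl modules and proves Theorem \ref{formula}. Section \ref{Mac} characterizes the specialized Macdonald polynomials. Section \ref{Comp} compares the two sides. The vanishing theorem is proved in Appendix \ref{App}.

\section{Weyl modules}\label{Weyl}
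\subsection{The classical case}
Let $\fh$ be the Cartan subalgebra of $\msp_{2n}$. The simple roots are $\al_i=\ve_i-\ve_{i+1}$ for $i<n$ and $\al_n=2\ve_n$. We put $x_i=e^{\ve_i}$ and $m_i=\la_i-\la_{i+1}$, where $\la_{n+1}=0$. Define integers $d_{i,k}$ by
\[
\sum_{i\ge 0} d_{i,k}\,y^i=(1-y^2)(1+y)^{2n}(1-y)^{-k}.
\]
Thus $d_{i,k}=d_{0,k-1}+\dots+d_{i,k-1}$ and $d_{i,1}=\binom{2n+1}{i}$. For $1\le i\le n$, the number $d_{i,0}$ is the dimension of the $i$-th fundamental $\msp_{2n}$-module.

Let $W(\la)$ be the local Weyl module for $\msp_{2n}[z]$, which is the case $k=0$ of the definition below. Let $W'(\la)$ be the cyclic module over $\fn^+\oplus z\,\msp_{2n}[z]$ whose generator $v$ has weight $\la$ and degree $0$, with the relations
\[
\fn^+v=0,\qquad z\fh[z]v=0,\qquad (f_\al\T z)^{\langle\la,\al^\vee\rangle+1}v=0\quad(\al>0).
\]
We use the following results of \cite{N} and \cite[Theorem A]{FM3}.

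\begin{thm}\label{classical}
For $\msp_{2n}$ one has $\dim W(\la)=\dim W'(\la)=\prod_i d_{i,0}^{m_i}$. Moreover,
\[
\ch W(\la)=E_{-\la}(x,q,0),\qquad \ch W'(\la)=E_{-\la}(x^{-1},q^{-1},\infty),
\]
where the polynomials are of type $C_n^{(1)}$.
\end{thm}

\subsection{Weyl modules for superalgebras}
Let $U$ be the superspace with even basis $e_{\pm1},\dots,e_{\pm n}$ and odd basis $o_1,\dots,o_k$. Equip it with the form whose nonzero values on the basis are
\[
\langle e_{-i},e_i\rangle=-\langle e_i,e_{-i}\rangle=1,\qquad\langle o_l,o_l\rangle=1 .
\]
Symmetric and exterior powers are always taken in the super sense. Then $\fg=S^2U$ acts on $U$ by
\begin{equation}\label{act}
(ww')\cdot w''=w\langle w',w''\rangle+(-1)^{|w||w'|}w'\langle w,w''\rangle ,
\end{equation}
and the bracket is this action extended to $S^2U$ by derivations. The elements $e_ie_{-i}$ span $\fh$, and $e_{\pm i}$ has weight $\pm\ve_i$. We have $\fg=\fn^-\oplus\fh\oplus\mso_k\oplus\fn^+$, where $\fn^+$ is spanned by the $e_ie_j$, the $e_ie_{-j}$ with $i<j$, and the $e_io_l$.

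The same formulas define a Lie superalgebra $\fG=S^2U\T\bC[z]$ from a $\bC[z]$-valued form. We need three such forms.
\begin{itemize}
\item[(U)] The form above. Then $\fG=\fg[z]$.
\item[(T)] The same form, except that $\langle o_k,o_k\rangle=z$. Then $\fG\simeq\fg[z]^\sigma$, where $wo_kz^r$ corresponds to $wo_k\T z^{r+1/2}$.
\item[(S)] For $k=0$, the form above multiplied by $z$. Then $\fG\simeq z\,\msp_{2n}[z]$, where $Xz^r$ corresponds to $X\T z^{r+1}$.
\end{itemize}
In cases (U) and (T), the Weyl module $W(\la)$ is the $\fG$-module generated by an even vector $v$ with the relations
\begin{equation}\label{rel}
(\fn^+\oplus\mso_k)[z]v=0,\quad z\fh[z]v=0,\quad hv=\la(h)v\ \ (h\in\fh),\quad f_{\al_i}^{m_i+1}v=0 .
\end{equation}
It is integrable over $\msp_{2n}$. Hence its weights lie in the set $\Sigma_\la$ of points of $\bZ^n$ in the convex hull of the Weyl group orbit of $\la$. The PBW filtration is
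\[
\mathrm U(\fG)_{\le s}v=\mathrm U(\fn^-[z])_{\le s}v,\qquad s\ge0,
\]
and $\gr W(\la)$ is a quotient of $S(\fn^-[z])$.

The next lemma extends the filtration by $\mathfrak{sl}_2[z]$-modules used in \cite{FM1}.

\begin{lem}\label{upper}
$\dim W(\la)\le\prod_i d_{i,k}^{m_i}$.
\end{lem}
\begin{proof}
Let $\fa_k=\msp_{2n}[z]\ltimes\fg_{\bar1}[z]$, with abelian odd part. Let $\bar W_k(\la)$ be the $\fa_k$-module defined by the relations \eqref{rel} with $\mso_k$ omitted. Filter $W(\la)$ by the number of odd elements applied to $v$. Since $\mso_k[z]$ kills $v$, the associated graded module is a quotient of $\bar W_k(\la)$. It therefore suffices to bound $\dim\bar W_k(\la)$. We use induction on $k$, starting from Theorem \ref{classical}.

Write $\fa_{k-1}=\fa^-\oplus\fh[z]\oplus\fa^+$, and put $C=\bar W_k(\la)/\fa^-\bar W_k(\la)$. The space $C$ is spanned by monomials in the anticommuting elements $g_{i,r}=e_{-i}o_kz^r$ applied to $v$. Fix a weight $\mu=\la-\sum l_i\ve_i$, and put $l_{n+1}=0$. We claim that
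\begin{equation}\label{coinv}
\dim C_\mu\le\prod_{i=1}^n\binom{m_i+l_{i+1}}{l_i}.
\end{equation}
Consider the surjection
\[
\varphi:\bC[z_{i,j}:j\le l_i]\to C_\mu,\qquad \prod z_{i,j}^{r_{i,j}}\mapsto\prod g_{i,r_{i,j}}v .
\]
It factors through skew-symmetrization in each group of variables $z_{i,*}$. We show that its kernel contains the ideal generated by the polynomials
\begin{equation}\label{ideal}
z_{i,j}^{m_i}\prod_{j'\le l_{i+1}}(z_{i,j}-z_{i+1,j'}).
\end{equation}

By the theory for $\mathfrak{sl}_2$ \cite{CP}, $(f_{\al_i}z^r)v=0$ for $r\ge m_i$. Applying $e_no_k$ to this relation for $i=n$ gives $g_{n,r}v=0$ for $r\ge m_n$, which settles the case $i=n$.

Let $i<n$ and $y=z_{i,j}$. Up to a scalar, the bracket with $f_{\al_i}z^r\in\fa^-$ sends $g_{i+1,r'}$ to $g_{i,r+r'}$, and it kills the other $g$'s. Hence $\varphi(y^rP)=0$ whenever $r\ge m_i$ and $P$ is skew-symmetric in the $l_{i+1}+1$ variables $y,z_{i+1,*}$. Now let $Q$ be skew-symmetric in $z_{i+1,*}$. Then $Q\prod_{j'}(y-z_{i+1,j'})$ is a $\bC[y]$-linear combination of such polynomials $P$. Indeed, it is the Vandermonde determinant of $y,z_{i+1,*}$ times a polynomial symmetric in $z_{i+1,*}$, and the latter is a $\bC[y]$-combination of polynomials symmetric in $y,z_{i+1,*}$. This proves the assertion about \eqref{ideal}.

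The lexicographic leading terms of \eqref{ideal} are $z_{i,j}^{m_i+l_{i+1}}$. So $C_\mu$ is spanned by the images of the monomials with all $r_{i,j}<m_i+l_{i+1}$, and \eqref{coinv} follows.

Next, order the weights lexicographically. Filter $\bar W_k(\la)$ by the $\fa_{k-1}$-submodules generated by the weight spaces of weights $\ge\mu$. The subquotient at $\mu$ is generated by its $\mu$-weight space. This space is a quotient of $C_\mu$, it is killed by $\fa^+$, and $z\fh[z]$ acts on it nilpotently for degree reasons. Thus the subquotient vanishes unless $\mu$ is dominant, and otherwise it is filtered by at most $\dim C_\mu$ quotients of $\bar W_{k-1}(\mu)$. By induction,
\[
\dim\bar W_k(\la)\le\sum_{l_1,\dots,l_n}\prod_{i=1}^n\binom{m_i+l_{i+1}}{l_i}d_{i,k-1}^{\,m_i+l_{i+1}-l_i}
=\prod_{i=1}^n(d_{0,k-1}+\dots+d_{i,k-1})^{m_i}.
\]
For the equality, sum over $l_1,l_2,\dots$ in this order.
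\end{proof}

\subsection{A Fock realization}\label{Fock}
Let $m=\la_1>0$. Let $M=\bC^{2m}$ carry a symplectic form $(\,,)$ and a complete flag $M_1\subset\dots\subset M_{2m}$ with $M_j^\perp=M_{2m-j}$. Let $B\subset G=Sp(M)$ be the stabilizer of the flag. Choose bases $\zeta_j\in M_j$ and $\zeta^j\in M_{2m+1-j}$ with $(\zeta^i,\zeta_j)=\delta_{ij}$.

Let $\fp$ be the space of self-adjoint endomorphisms of $M$, and put
\[
\fq=\{\xi\in\fp:\xi M_j\subset M_{j-1}\text{ for all }j\},\qquad R=\bC[\fq].
\]
We regard $\xi$ as a matrix with entries in $R$. For $j\le m$, the torus of $B$ acts on $M_j/M_{j-1}$ by $y_j^{-1}$ and on $M_{2m+1-j}/M_{2m-j}$ by $y_j$. The generators of $R$ then have the weights $y_jy_l^{\pm1}$, $j<l$.

Declare $M$ to be odd, and set $V=U\T M$. Since $\xi$ is self-adjoint, the tensor $\sum_j\xi^r\zeta_j\T\zeta^j$ is skew-symmetric. Hence the formula
\[
\theta(ww'z^r)=(-1)^{|w'|}\sum_j(w\T\xi^r\zeta_j)(w'\T\zeta^j)
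\]
defines a linear map $\theta:\fG\to(R\T S^2V)^B$. The following theorem is proved in the Appendix.

\begin{thm}\label{vanish}
Let $L\subset V$ be a $B$-stable sub-superspace. Then $H^i(B,R\T S(V/L))=0$ for $i>0$, and the algebra $(R\T S(V/L))^B$ is generated by the image of $\theta$.
\end{thm}

Put $c(e_{\pm i})=\pm\la_i$ and $c(o_l)=0$. We apply the theorem to
\[
L=\bigoplus_w w\T M_{m+c(w)},
\]
where $w$ runs over the basis of $U$. Let $N^a=(R\T S(V/L))^B$.

\begin{lem}\label{char}
The character of $N^a$, multiplied by $x^\la$, is the constant term of \eqref{Phi}. Here $q$ and $\tau$ record the degrees in $R$ and in $S(V/L)$, and $u_l$ records the degree in $o_l\T M$. In particular, $\dim N^a=\prod_i d_{i,k}^{m_i}$.
\end{lem}
\begin{proof}
The Euler characteristic of $H^\bullet(B,Q)$ is the constant term of
\[
\ch Q\,\prod_j(1-y_j^2)\prod_{j<l}(1-y_jy_l)(1-y_j/y_l).
\]
The character of $S(V/L)$ is
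\[
\prod_{j,l}\frac1{1-\tau u_ly_j}\ \prod_i\Bigl(\prod_{j\le m-\la_i}(1+\tau x_iy_j)\prod_{j\le m}(1+\tau y_j/x_i)\prod_{j>m-\la_i}\bigl(1+\tau/(x_iy_j)\bigr)\Bigr).
\]
Together with Theorem \ref{vanish}, this gives \eqref{Phi}.

Give $y_j$ the degree $m+1-j$. Every geometric series in \eqref{Phi} is then a series in a monomial of positive degree, so the constant term is a finite sum. When $q,\tau,x_i,u_l$ are all set equal to $1$, the variables $y_j$ decouple. The $j$-th one contributes $d_{r,k}$, where $r=\#\{i:\la_i>m-j\}$.
\end{proof}

We now quantize $N^a$. Fix one of the forms (U), (T), (S), and let $z$ act on $R\T M$ as $\xi$. Define an $R$-valued form on $R\T V$ by
\[
\langle w\T\zeta,w'\T\zeta'\rangle=(-1)^{|w'|}(\langle w,w'\rangle\zeta,\zeta').
\]
Let $\mathcal C$ be the $R$-algebra generated by $V$, in which the supercommutator of two generators is given by this form. The subspace $L$ is isotropic, because $\xi$ preserves the flag. So the $B$-equivariant module $\cF=\mathcal C/\mathcal CL$, filtered by the degree in $V$, has associated graded $R\T S(V/L)$.

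Let $\hat\theta(X)\in\mathcal C^B$ be the supersymmetrization of $\theta(X)$. A symmetrized product of two generators acts on the generators by formula \eqref{act}. Therefore
\[
[\hat\theta(X),w\T\zeta]=(X\cdot w)\T\zeta ,
\]
with $z$ replaced by $\xi$ on the right. The operator $[\hat\theta(X),\cdot\,]$ is a derivation and commutes with symmetrization. Also $\sum\xi^r\zeta_j\T\zeta^j=\sum\zeta_j\T\xi^r\zeta^j$. It follows that $[\hat\theta(X),\hat\theta(X')]=\hat\theta([X,X'])$. Thus $N=\cF^B$ is a $\fG$-module.

\begin{lem}\label{cyclic}
The module $N$ is generated by the vector $1$, and its PBW graded module is $N^a$. The vector $1$ is killed by $(\fn^+\oplus\mso_k)[z]$ and by $z\fh[z]$. The algebra $\fh$ acts on it by $\la$ in cases (U) and (T), and by zero in case (S).
\end{lem}
\begin{proof}
Filter $N$ by the degree in $V$. By the vanishing of $H^1$ in Theorem \ref{vanish}, the associated graded space is $N^a$. By the second part of that theorem and induction on $s$, the part of $N$ of degree $\le2s$ equals $\mathrm U(\fG)_{\le s}\cdot1$. This proves the first assertion.

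Let $w,w'$ be basis vectors with $c(w)+c(w')\ge0$. This covers a basis of $\fn^+\oplus\fh\oplus\mso_k$, because $\la$ is dominant. In the $j$-th term of $\theta(ww'z^r)$, the first factor lies in $R\T L$ if $j\le m+c(w)$, and the second factor does otherwise. Accordingly, the symmetrized product of the two factors acts on $1$ by $\frac12$ or by $-\frac12$ times their pairing.

Since $o_l^2=0$ in $S^2U$, and since $\xi$ is strictly triangular, this pairing vanishes unless $ww'=e_ie_{-i}$, $r=0$, and the form is (U) or (T). In the remaining case the pairing is $1$, and the sum over $j$ equals $\frac12(m+\la_i)-\frac12(m-\la_i)=\la_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
In cases (U) and (T), the module $N$ is finite-dimensional, so Lemma \ref{cyclic} gives a surjection $W(\la)\to N$. It is bijective by Lemmas \ref{upper} and \ref{char}. Hence $\gr W(\la)\simeq N^a$, with $X\in\fn^-[z]$ acting by $\theta(X)$. Neither $N^a$ nor $\theta$ depends on the form. The elements $\theta(ww'z^r)$ are homogeneous for all the gradings of Lemma \ref{char}, and that lemma gives the character.
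\end{proof}

\section{Nonsymmetric Macdonald polynomials}\label{Mac}
\subsection{Orthogonality}
Let $\bK=\bC[a,b]((q^{1/2}))$, and put
\[
\Delta_{a,b}=\prod_{i<j}(x_ix_j^{\pm1},\,qx_i^{-1}x_j^{\pm1};q)_\infty
\prod_i\frac{(x_i^2,\,qx_i^{-2};q)_\infty}{(-ax_i,\,-qax_i^{-1},\,-q^{1/2}bx_i^{\pm1};q)_\infty}.
\]
This is the nonsymmetric Koornwinder weight at $t=0$, with two of the four Askey--Wilson parameters set to zero. Write $\langle f,g\rangle=\CT(fg\Delta_{a,b})$.

Let $\cP$ be the $\bK$-span of the monomials $x^\nu$ with $\nu\in\Sigma_\la$. Let $\cP^\circ\subset\cP$ be spanned by those $x^\nu$ for which $\nu$ is not a vertex, that is, not in the orbit of $\la$. The matrix $\langle x^\mu,x^{-\nu}\rangle$ is unitriangular modulo $q^{1/2}$. So for each vertex $\mu$ there is a unique $F_\mu\in\cP$ such that
\begin{equation}\label{F}
\langle F_\mu,g\rangle=[x^{-\mu}]\,g\qquad\text{for all }g\in\cP,
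\end{equation}
and the coefficient $[x^\mu]F_\mu$ is invertible. We define
\[
E^\infty_\la=F_\la/[x^\la]F_\la,\qquad E^0_\la=F_{-\la}/[x^{-\la}]F_{-\la}.
\]
The coefficients of these polynomials lie in $\bC[a,b][[q^{1/2}]]$.

The real roots of the affine root systems that we need are $\pm\ve_i\pm\ve_j+\bZ\delta$, together with the roots in the following table. Here $q=e^\delta$.
\[
\begin{array}{l|l|c}
\text{type}&\text{other real roots}&(a,b)\\ \hline
C_n^{(1)}&\pm2\ve_i+\bZ\delta&(0,0)\\
A_{2n}^{(2)\dagger}&\pm\ve_i+\bZ\delta,\ \ \pm2\ve_i+(2\bZ+1)\delta&(1,0)\\
A_{2n}^{(2)}&\pm\ve_i+(\bZ+\frac12)\delta,\ \ \pm2\ve_i+2\bZ\delta&(0,1)\\
D_{n+1}^{(2)}&\pm\ve_i+\frac12\bZ\delta&(1,1)
\end{array}
\]
In each row, the weight $\Delta_t=\prod_{\al>0}\frac{1-e^\al}{1-te^\al}$ becomes $\Delta_{a,b}$ at $t=0$.

Recall the following facts from \cite[\S\S5.1, 5.2]{M}; see also \cite{OS} for the mixed types. The polynomial $E_{-\la}$ is supported on $\Sigma_\la$, has the coefficient $1$ at $x^{-\la}$, and satisfies
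\[
\CT(E_{-\la}\,x^{-\nu}\Delta_t)=0,\qquad \CT\bigl(x^\nu E_{-\la}(x^{-1},q^{-1},t^{-1})\Delta_t\bigr)=0
\]
for all $\nu\in\Sigma_\la\setminus\{-\la\}$. The second equation holds because the Cherednik form is Hermitian up to a scalar. Both linear systems are nondegenerate at $t=0$. Hence, for $(a,b)$ as in the table,
\begin{equation}\label{spec}
E_{-\la}(x,q,0)=E^0_\la,\qquad E_{-\la}(x^{-1},q^{-1},\infty)=E^\infty_\la .
\end{equation}

\subsection{Demazure operators}
Let $s_1,\dots,s_n$ be the simple reflections. Let $s_0$ be the substitution $x_1\mapsto q/x_1$, and put $x^{\al_0}=q/x_1^2$. On weights, $s_0$ changes the sign of the first coordinate. Define
\[
D_if=(1+s_i)\frac{\gamma_if}{1-x^{-\al_i}},\qquad
\gamma_0=1+q^{-1/2}bx_1,\quad\gamma_n=1+a/x_n,\quad\gamma_i=1\ \ (0<i<n).
\]
Note that $D_i^2=D_i$. We say that $D_i$ is \emph{admissible} at $\mu$ if $\langle\mu,\al_i^\vee\rangle\ge0$; for $i=0$ this means $\mu_1\le0$. The recursion below is familiar for semi-infinite flag varieties \cite{Ka}.

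\begin{lem}\label{Dem}
The operators $D_i$ are self-adjoint and preserve $\cP$ and $\cP^\circ$. If $D_i$ is admissible at a vertex $\mu$, then $D_iF_\mu=F_{s_i\mu}$ for $i>0$, and $D_0F_\mu=q^{\mu_1}F_{s_0\mu}$ for $i=0$.
\end{lem}
\begin{proof}
The function $\Delta'=\Delta_{a,b}(1-x^{-\al_i})/\gamma_i$ is $s_i$-invariant. Its Taylor coefficients in $a,b$ are holomorphic on $(\bC^*)^n$ for $0<|q|<1$, and the constant term of such functions is $s_i$-invariant. So
\[
\langle D_if,g\rangle=\tfrac12\CT(D_if\cdot D_ig\cdot\Delta'),
\]
which is symmetric in $f$ and $g$.

The polynomial $D_ix^\nu$ is supported on the segment from $\nu$ to $s_i\nu$. If $D_i$ is admissible at $\nu$, then $x^\nu$ occurs with the coefficient $1$. Otherwise the endpoints do not occur. Hence $\cP$ and $\cP^\circ$ are preserved, and
\begin{equation}\label{vertex}
[x^\mu]D_ig=[x^\mu]g\qquad\text{if }g\in\cP\text{ and }D_i\text{ is admissible at the vertex }\mu.
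\end{equation}
Now $\langle D_iF_\mu,g\rangle=[x^{-\mu}]D_ig$. Since $D_ig$ is $s_i$-invariant, this equals $[x^{-s_i\mu}]D_ig$, multiplied by $q^{\mu_1}$ if $i=0$. It remains to apply \eqref{vertex} at $-s_i\mu$.
\end{proof}

We read products of the $D_i$ from right to left as paths on the orbit of $\la$, and call a path admissible if all its steps are. Put $P_j=D_nD_{n-1}\cdots D_j$. For $1\le r\le n$ consider three admissible paths.
\begin{itemize}
\item The path $Q_r=P_1P_2\cdots P_r$ leads from $\la$ to $(\la_{r+1},\dots,\la_n,-\la_r,\dots,-\la_1)$.
\item The path $Q'_r$ is a shortest product of $D_1,\dots,D_{n-1}$ that moves the last $r$ entries to the front. It continues to $(-\la_r,\dots,-\la_1,\la_{r+1},\dots,\la_n)$.
\item The path $Q''_r=D_0(D_1D_0)\cdots(D_{r-1}\cdots D_1D_0)$ then returns to $\la$.
\end{itemize}
Let $Y_r=q^{\la_1+\dots+\la_r}Q''_rQ'_rQ_r$. Also let $Y_0$ be $Q_n$ followed by a reduced word for the longest element of $S_n$. This is an admissible path from $\la$ to $-\la$.

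\begin{prop}\label{eigen}
The polynomial $E^\infty_\la$ is the unique $f\in\cP$ with $[x^\la]f=1$ and $Y_rf=f$ for $r=1,\dots,n$. Moreover, $E^0_\la=Y_0E^\infty_\la$.
\end{prop}
\begin{proof}
The equations follow from Lemma \ref{Dem}, and the normalization of $Y_0E_\la^\infty$ follows from \eqref{vertex}.

For uniqueness, write $|\nu|_r=\nu_1+\dots+\nu_r$. The operator $Q'_rQ_r$ does not involve $q$. The operator $Q''_r$ preserves the total degree in $q^{1/2},x_1,\dots,x_r$, so it sends $x^\nu$ to a combination of the terms $q^{(|\nu|_r-|\nu'|_r)/2}x^{\nu'}$. On $\Sigma_\la$ we have $-|\la|_r\le|\nu|_r\le|\la|_r$. Hence the matrix of $Y_r$ on $\cP$ contains no negative powers of $q$, and modulo $q^{1/2}$ its image is supported on the face $|\nu|_r=|\la|_r$.

Thus the term of lowest order in $q$ of a nonzero solution is supported on the intersection of these faces, which is $\{\la\}$. So a solution with $[x^\la]f=0$ vanishes.
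\end{proof}

\subsection{Exchanging the two parameters}
We now display the dependence on $(a,b)$.

\begin{prop}\label{exchange}
$E^\infty_\la(0,q^{1/2}a)=E^\infty_\la(a,0)$ and $E^0_\la(0,q^{1/2}a)=E^0_\la(qa,0)$.
\end{prop}
\begin{proof}
We have $\Delta_{0,q^{1/2}a}=\Delta_{a,0}\prod_i(1+ax_i)$. For $S\subset\{1,\dots,n\}$ put $x_S=\prod_{i\in S}x_i$. By \eqref{F}, the first equality will follow if we show, for the parameters $(a,0)$, that $\langle F_\la,x_S\cP\rangle=0$ for all $S\ne\emptyset$.

The path $(D_0D_1\cdots D_n)^n$ is admissible and leads from $\la$ to $\la$. So $F_\la$ is an eigenvector of this operator, with an invertible eigenvalue. By self-adjointness it suffices to show that $(D_n\cdots D_1D_0)^n$ maps $x_S\cP$ to $\cP^\circ$.

Since $b=0$, the polynomial $D_0(x_1x^\nu)$ is supported strictly between $\nu$ and $s_0\nu$. Hence $D_0(x_1\cP)\subset\cP^\circ$. For $0<i<n$ we have the operator identity $D_ix_{i+1}=x_i(D_i-1)$. Each $D_i$ also commutes with the variables that $s_i$ does not involve. Put $S'=\{i-1:i\in S,\ i>1\}$. It follows that $D_n\cdots D_1D_0$ maps $x_S\cP$ to $x_{S'}\cP$, maps $x_S\cP^\circ$ to $x_{S'}\cP^\circ$, and maps $x_S\cP$ to $x_{S'}\cP^\circ$ if $1\in S$. After $n$ rounds we land in $\cP^\circ$, as required.

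For the second equality we use $\Delta_{qa,0}=\Delta_{0,q^{1/2}a}\prod_i(1+qa/x_i)$, and take the parameters $(0,q^{1/2}a)$. By Lemma \ref{Dem}, $F_{-\la}$ is fixed by $D_1,\dots,D_n$. We have $D_n(x_n^{-1}\cP)\subset\cP^\circ$, and $D_ix_i^{-1}=x_{i+1}^{-1}(D_i-1)$ for $0<i<n$. As before, $(D_1\cdots D_n)^n$ maps $x_S^{-1}\cP$ to $\cP^\circ$ for $S\neq\emptyset$. Hence $\langle F_{-\la},x_S^{-1}\cP\rangle=0$.
\end{proof}

\section{Comparison}\label{Comp}
Take $k=2$ in \eqref{Phi}. Setting some of the $u_l$ equal to zero recovers the formulas for $k=0$ and $k=1$.

\begin{thm}\label{Koorn}
For all $n$ and $\la$, and for independent parameters $a,b$,
\[
E^0_\la=\Phi_\la(x,q,1;a,q^{1/2}b),\qquad E^\infty_\la=\Phi_\la(x,q,q;a,q^{-1/2}b).
\]
\end{thm}

We switch on the two parameters one at a time.

\begin{lem}\label{base}
Theorem \ref{Koorn} holds for $a=b=0$.
\end{lem}
\begin{proof}
The first equality follows from Theorems \ref{formula} and \ref{classical}, together with \eqref{spec}.

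For the second, take the $z\,\msp_{2n}[z]$-module $N$ constructed in Section \ref{Fock} from the form (S). The subalgebra $\fh\oplus\fn^+$ of $\msp_{2n}$ acts on $V$. It preserves the form and the subspace $L$, and it commutes with $B$. So it acts on $N$, killing the vector $1$ and normalizing $\hat\theta(\fG)$ in the natural way. Shift the action of $\fh$ by $\la$. The $\fh$-weights of $N$ are then those of $W(\la)$. Hence $(f_\al\T z)^{\langle\la,\al^\vee\rangle+1}$ kills $1$, and by Lemma \ref{cyclic} the module $N$ is a quotient of $W'(\la)$. The dimensions agree, so $N\simeq W'(\la)$.

Give $\xi$ the degree $1$ and $V$ the degree $\frac12$. The relations of $\mathcal C$ are homogeneous, and $X\T z^{r+1}$ acts by an operator of degree $r+1$. Therefore $\ch W'(\la)=\Phi_\la(x,q,q;0,0)$. Now apply Theorem \ref{classical}.
\end{proof}

\begin{lem}\label{boot}
Let $b$ be either $0$ or a variable. If Theorem \ref{Koorn} holds for this $b$ and $a=0$ in all ranks, then it holds for this $b$ and variable $a$ in all ranks.
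\end{lem}
\begin{proof}
Fix $n$ and $\la$. Let $\mathsf E(T)=1+\sum_{r\ge1}\mathsf e_rT^r$ have independent coefficients, and put
\[
\cR=\bC[b,q^{\pm1/2}][\mathsf e_1,\mathsf e_2,\dots][x_1^{\pm1},\dots,x_n^{\pm1}].
\]
Define $\mathbf f^\infty\in\cR$ as the constant term of \eqref{Phi} with $p=q$ and with $\Omega(T)$ replaced by $\mathsf E(T)/(1-q^{-1/2}bT)$. Define $\mathbf f^0$ in the same way, with $p=1$ and with $\mathsf E(T)/(1-q^{1/2}bT)$. Formula \eqref{Phi} shows that $\mathbf f^\infty$ contains no negative powers of the $x_i$.

Consider the specializations
\begin{align*}
\pi&:\ \mathsf E(T)\mapsto(1-aT)^{-1}\prod_{i=1}^n(1+Tx_i)(1+T/x_i),\\
\pi_{n'}&:\ \mathsf E(T)\mapsto\prod_{i=1}^{n'}(1+Tx_i)(1+T/x_i)\qquad(n'>n).
\end{align*}
We have to prove that $\pi\mathbf f^\infty=E^\infty_\la$ and $\pi\mathbf f^0=E^0_\la$. By assumption, $\pi_{n'}\mathbf f^\infty$ and $\pi_{n'}\mathbf f^0$ are the polynomials $E^\infty$ and $E^0$ of rank $n'$, for $a=0$ and the weight $(\la,0,\dots,0)$.

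The ring $\cR$ is also freely generated by the $x_i^{\pm1}$ and the coefficients of the series $\mathsf E(T)/\prod_{i\le n}(1+Tx_i)(1+T/x_i)$. The first $n'-n$ of these coefficients remain algebraically independent under $\pi_{n'}$, so $\bigcap_{n'}\ker\pi_{n'}=0$. Let $s_0,\dots,s_{n-1}$ fix these coefficients. Then $D_0,\dots,D_{n-1}$ act on $\cR$ and commute with $\pi$ and $\pi_{n'}$. The operators $D_1,\dots,D_{n-1}$ are linear over the $\mathsf e_r$.

On the subring of $\cR$ consisting of polynomials in $x_n$, define an operator $\mathbf D_n$, linear over the $\mathsf e_r$ and $x_1^{\pm1},\dots,x_{n-1}^{\pm1}$, by
\begin{equation}\label{Dn}
\sum_{r\ge0}\mathbf D_n(x_n^r)T^r=\mathsf E(-T)^{-1}\prod_{i<n}(1-Tx_i)(1-T/x_i).
\end{equation}
On this subring we have
\begin{equation}\label{inter}
\pi\mathbf D_n=D_n\pi,\qquad \pi_{n'}\mathbf D_n=(D_nD_{n+1}\cdots D_{n'}\cdots D_{n+1}D_n)\pi_{n'} .
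\end{equation}
In the second formula the operators are those of rank $n'$ with $a=0$. The first formula holds because
\[
\sum_{r\ge0} D_n(x_n^r)T^r=\frac{1+aT}{(1-Tx_n)(1-T/x_n)}.
\]
The second is the Demazure character formula for the symmetric powers of the vector representation of $\msp_{2(n'-n+1)}$. In both cases we also use that the operator on the right is linear over the images of the $\mathsf e_r$.

Let $\mathbf Y_r$, $0\le r\le n$, be obtained from $Y_r$ by replacing $D_n$ with $\mathbf D_n$. We claim that $\mathbf Y_r\mathbf f^\infty$ is defined, that is, $\mathbf D_n$ is never applied to a negative power of $x_n$. Only the factor $Q_r=P_1\cdots P_r$ is in question (with $r=n$ in the case of $Y_0$).

Let $\cR_j\subset\cR$ consist of the elements in which every $x_i$ has exponent at least $-\min(j,n-i)$. Then $\mathbf f^\infty\in\cR_0$. We show that the analogue of $P_{r-j}$ is defined on $\cR_j$ and maps it to $\cR_{j+1}$. Put $c_i=\min(j,n-i)$. For $0<i<n$, the operator $D_i$ has the following property. If the exponents of $x_i$ and $x_{i+1}$ in $f$ are at least $-c-1$ and $-c$ respectively, then in $D_if$ both are at least $-c$. So after applying $D_{n-1}\cdots D_{r-j}$ to an element of $\cR_j$, the exponent of $x_n$ is at least $0$, and that of $x_i$ is at least $-c_{i+1}$ for $r-j\le i<n$. The last bound also holds for $i<r-j$, where $c_i=c_{i+1}=j$. Thus $\mathbf D_n$ can be applied. By \eqref{Dn}, it removes $x_n$ and lowers each other exponent by at most one. Since $c_{i+1}+1=\min(j+1,n-i)$, the result lies in $\cR_{j+1}$. This proves the claim.

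Replacing $D_n$ by $D_n\cdots D_{n'}\cdots D_n$ turns an admissible path of rank $n$ into an admissible path of rank $n'$, with the same steps $D_0$. Indeed, a nonnegative entry moves to the right past zeros, changes sign, and moves back. By Lemma \ref{Dem}, \eqref{vertex} and \eqref{inter}, the equalities
\[
\mathbf Y_r\mathbf f^\infty=\mathbf f^\infty\quad(1\le r\le n),\qquad\mathbf Y_0\mathbf f^\infty=\mathbf f^0
\]
hold after applying any $\pi_{n'}$. Hence they hold in $\cR$.

Now apply $\pi$. We get $Y_r\pi\mathbf f^\infty=\pi\mathbf f^\infty$ for $r\geq 1$, and $Y_0\pi\mathbf f^\infty=\pi\mathbf f^0$. By Theorem \ref{formula}, $\pi\mathbf f^\infty$ lies in $\cP$ and has the coefficient $1$ at $x^\la$. Proposition \ref{eigen} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Koorn}]
Lemmas \ref{base} and \ref{boot} give the theorem for $b=0$. The function $\Phi_\la$ is symmetric in $u_1,u_2$. So Proposition \ref{exchange} gives the theorem for the parameters $(0,q^{1/2}a)$. The substitution $b\mapsto q^{1/2}a$ is injective on $\bC[b]((q^{1/2}))$, so the theorem holds for $a=0$ and variable $b$. Now apply Lemma \ref{boot} once more.
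\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{formula}, the character of $W(\la)$ is $\Phi_\la$ at $p=1$, and the PBW twisted character is $\Phi_\la$ at $p=q$. In both we set $u_l=1$, except that in the twisted case $u_k=q^{1/2}$ for the first and $u_k=q^{-1/2}$ for the second. For our three algebras these are the right-hand sides of Theorem \ref{Koorn} at $(a,b)=(1,0)$, $(0,1)$ and $(1,1)$. It remains to use \eqref{spec}.
\end{proof}

The proof also gives a statement for all $k$. Take $b=0$ in the definition of $\mathbf f^0$ and $\mathbf f^\infty$.

\begin{cor}\label{stable}
The elements $\mathbf f^0$ and $\mathbf f^\infty$ are the unique elements of $\cR$ that specialize under every $\pi_{n'}$ to the polynomials $E_{-\la}(x,q,0)$ and $E_{-\la}(x^{-1},q^{-1},\infty)$ of type $C_{n'}^{(1)}$. For every $k$, the substitution $\mathsf E(T)\mapsto\Omega(T)$ turns them into the character and the PBW twisted character of the $\osp(k,2n)[z]$-module $W(\la)$, both refined by $u_1,\dots,u_k$.
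\end{cor}

\appendix
\section{A vanishing theorem}\label{App}
We keep the notation of Section \ref{Fock}, and write the weights of $G$ as vectors $\nu\in\bZ^m$. The roots of $B$ are negative, and the weights of $\fq$ are the negative short roots. Let $\rho$ be the half-sum of the positive roots, let $\mathbf 1=(1,\dots,1)$, and let $|\nu|=\sum_j|\nu_j|$. Put
\[
\cH^i(\nu)=R^i\mathrm{Ind}_B^G(R\T\bC_\nu)=H^i(G\times^B\fq,\mathcal O(\nu)).
\]
Let $h(\nu)$ be the least integer $h\ge0$ such that $\cH^i(\nu)=0$ for all $i>h$. The first lemma follows the arguments of \cite{He,B}.

\begin{lem}\label{dom}
If $\nu$ is dominant, then $h(\nu)=0$. The map $\bC[\fp]\to\cH^0(0)$ is surjective.
\end{lem}
\begin{proof}
Let $\kappa=\nu+2\cdot\mathbf 1$, and let $\bC_{-\kappa}$ be the lowest weight line of the dual Weyl module $V_\kappa^*$ of $G$. The natural map
\[
Z=G\times^B(\fq\oplus\bC_{-\kappa})\to\fp\oplus V_\kappa^*
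\]
is proper. It is also generically injective. Indeed, $\kappa_m>0$, so a nonzero second component determines the Lagrangian subspace. A generic $\xi$ is regular nilpotent on that subspace, and so it determines the flag.

The sum of the long positive roots is $2\cdot\mathbf 1$, so the canonical bundle of $Z$ is $\mathcal O(\kappa-2\cdot\mathbf 1)=\mathcal O(\nu)$. Its higher cohomology vanishes by the Grauert--Riemenschneider theorem \cite{GR}. This cohomology contains $\cH^i(\nu)$ as a direct summand.

For the second assertion, resolve $R$ by the Koszul complex $\bC[\fp]\T\Lambda^j(\fp/\fq)^*$. Every weight of $\Lambda^j(\fp/\fq)^*$ has the form $-\sum_{\al\in S}\al$, where $S$ is a set of at most $j$ positive roots. Then $\rho-\sum_{\al\in S}\al$ is a weight of $V_\rho$. So it is either singular, or equal to $w\rho$ with $\ell(w)=|S|$. By Bott's theorem, $R^i\mathrm{Ind}_B^G\Lambda^j(\fp/\fq)^*$ is a trivial $G$-module, and it vanishes for $i>j$.

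Hence $\cH^0(0)$ is filtered by quotients of the modules $\bC[\fp]\T R^j\mathrm{Ind}_B^G\Lambda^j(\fp/\fq)^*$. By complete reducibility, it is generated over $\bC[\fp]$ by its $G$-invariants. These invariants are $R^B=\bC$.
\end{proof}

\begin{lem}\label{moves}
If $\nu_m=-1$, then $h(\nu)=0$. If $\nu_m=c\le-2$, then
\[
h(\dots,c)\le h(\dots,-c-2)+1 .
\]
Suppose that two adjacent entries of $\nu$ are $c<d$, and display only these entries. Then $h(c,d)=h(d,c)$ if $d=c+1$, and otherwise
\[
h(c,d)\le\max\{h(d,c),\ h(c+1,d-1),\ h(d-1,c+1)+1\}.
\]
\end{lem}
\begin{proof}
We use Demazure's lemma \cite{D}. Let $Q$ be a module over the minimal parabolic subgroup $P_\al$. Then $R^i\mathrm{Ind}_B^G(Q\T\bC_\nu)$ vanishes if $\langle\nu,\al^\vee\rangle=-1$. It equals $R^{i-1}\mathrm{Ind}_B^G(Q\T\bC_{s_\al\nu-\al})$ if $\langle\nu,\al^\vee\rangle\le-2$.

For the long simple root, $\fq$ is $P_\al$-stable. This gives the first two assertions. For a short simple root $\al$, the hyperplane $\fq_\al\subset\fq$ obtained by omitting the weight $-\al$ is $P_\al$-stable. We have the exact sequence
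\[
0\to R\T\bC_{\nu+\al}\to R\T\bC_\nu\to\bC[\fq_\al]\T\bC_\nu\to0 .
\]
If $d=c+1$, its last term is acyclic, and $\nu+\al=s_\al\nu$. Otherwise, apply Demazure's lemma to the last term, and then use the same sequence with $s_\al\nu-\al$ in place of $\nu$.
\end{proof}

\begin{prop}\label{bound}
If $\nu\ne0$, then $h(\nu)\le|\nu|-1$.
\end{prop}
\begin{proof}
For an integer $c$, let $\phi(c)$ be its distance from the set $\{-1,0\}$. For a weight $\beta$, put $\phi(\beta)=\sum_j\phi(\beta_j)$. We prove that
\begin{equation}\label{pot}
h(\nu)\le\phi(\nu-\kappa)\qquad\text{for every dominant }\kappa.
\end{equation}
The proposition follows by taking $\kappa=0$ if $\nu$ has a negative entry, and $\kappa=\mathbf 1$ otherwise.

We argue by induction, first on $\sum\nu_j^2$, and then on the number of pairs $j<l$ with $\nu_j<\nu_l$. All the weights on the right-hand sides in Lemma \ref{moves} precede $\nu$ in this order. Choose a dominant $\kappa$ for which $\beta=\nu-\kappa$ minimizes $\phi(\beta)$ and, subject to this, minimizes $|\beta|$.

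Suppose that $\kappa_j=\kappa_{j+1}$ and $\beta_j<0\le\beta_{j+1}$ for some $j$. Write $(c,d)=(\beta_j,\beta_{j+1})$. Exchanging these two entries preserves $\phi(\beta)$. If $d\ge c+2$, then
\[
\phi(c+1)+\phi(d-1)\le\phi(c)+\phi(d)-1 .
\]
So \eqref{pot} follows from Lemma \ref{moves} and the induction hypothesis.

Suppose that $\kappa_m=0$ and $\beta_m=c<0$. Then either $c=-1$, or $\phi(-c-2)=\phi(c)-1$. Again Lemma \ref{moves} applies.

If neither situation occurs, then $\kappa$ remains dominant when we subtract $1$ from every $\kappa_j$ with $\beta_j<0$. This does not increase $\phi(\beta)$, and it decreases $|\beta|$ if there is such a $j$. So all $\beta_j\ge0$. If $\beta\ne0$, then replacing $\kappa$ by $\kappa+\mathbf 1$ decreases $\phi(\beta)$, which is impossible. Thus $\nu=\kappa$ is dominant, and Lemma \ref{dom} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanish}]
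The module $R\T S^d(V/L)$ has the Koszul resolution with terms
\[
K_r=R\T\Lambda^rL\T S^{d-r}V,\qquad 0\le r\le d.
\]
Here $S^{d-r}V$ is a $G$-module. The $B$-module $\Lambda^rL$ is filtered by characters $\bC_\nu$ with $|\nu|\le r$. For a $G$-module $Q$ one has
\[
H^i(B,R\T\bC_\nu\T Q)=(\cH^i(\nu)\T Q)^G .
\]
So Lemma \ref{dom} and Proposition \ref{bound} give $H^i(B,K_r)=0$ for $i\ge\max(r,1)$. By dimension shifting, both $K_0$ and the kernel of $K_0\to R\T S^d(V/L)$ have no higher cohomology. Hence $R\T S^d(V/L)$ has no higher cohomology, and its invariants form a quotient of
\[
K_0^B=(\cH^0(0)\T S^dV)^G .
\]
By Lemma \ref{dom}, the latter space is a quotient of $(\bC[\fp]\T S^dV)^G$.

By the first fundamental theorem for $Sp(M)$, the invariants in a tensor power of $M$ are spanned by complete contractions. So the algebra $(\bC[\fp]\T SV)^G$ is generated by the traces $\operatorname{tr}\xi^r$, $r\geq1$, and by the elements $\sum_j(w\T\xi^r\zeta_j)(w'\T\zeta^j)$. The traces vanish on $\fq$, and the remaining generators span the image of $\theta$.
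\end{proof}

\end{document}
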